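\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[The quantum Leray-Hirsch theorem]{A short proof of the quantum Leray-Hirsch theorem for banded gerbes}
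\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang and Tseng proved that the Gromov-Witten invariants of a gerbe $\Y\to\B$ banded by a finite group $G$ are sums of gerbe-twisted invariants of $\B$, one for each irreducible representation of $G$. We give a short proof, for all genera and all $G$ at once. When every node and marking of the domain curves is given the same sufficiently divisible stabilizer, the moduli stack for $\Y$ becomes a finite covering of the one for $\B$, and each fiber is the groupoid of $G$-bundles on a surface with boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gerbes}
A gerbe with finite structure group $G$ is a family of classifying stacks $BG$. The decomposition conjecture, which comes from physics \cite{hhpsa} and was formulated mathematically in \cite{tt14}, predicts that the Gromov-Witten theory of a gerbe splits according to the representations of $G$. Tang and Tseng \cite{tt21} proved it for banded gerbes. This paper gives a simpler proof of their theorem.

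Throughout, $\B$ is a smooth proper Deligne-Mumford stack, $G$ is a finite group with center $Z$, and $\pi:\Y\to\B$ is a \emph{banded} $G$-gerbe: its $\operatorname{Out}(G)$-torsor is trivial, and a trivialization is fixed. Such a gerbe has a class in $H^2(\B,Z)$.

\subsection{Gromov-Witten theory}
Let $\X$ be $\Y$ or $\B$. The stack $\Mbar_{g,n}(\X,\beta)$ of twisted stable maps \cite{av} carries evaluation maps $ev_j$ to the inertia stack $I\X$, descendant classes $\psi_j$, and a weighted virtual class $[\Mbar_{g,n}(\X,\beta)]^w$; see \cite{agv1,agv2,ts10}. The invariants of $\Y$ are
\[
\Big\langle\prod_{j=1}^n\delta_j\psi_j^{a_j}\Big\rangle^{\Y}_{g,n,\beta}
=\int_{[\Mbar_{g,n}(\Y,\beta)]^w}\prod_{j=1}^n ev_j^*\delta_j\,\psi_j^{a_j},
\qquad \delta_j\in H^\bullet(I\Y).
\]

Write $\widehat G$ for the set of irreducible representations of $G$ up to isomorphism. For $\rho\in\widehat G$, let $d_\rho$ be its dimension, $\chi_\rho$ its character, and $\omega_\rho:Z\to U(1)$ its central character. Applying $\omega_\rho$ to the class of $\Y$ gives a flat $U(1)$-gerbe $c_\rho$ on $\B$. Pan, Ruan and Yin \cite{pry} attach to it a flat line bundle $\sL_\rho$ on $I\B$, a trivialization $\theta_\rho:\bigotimes_j ev_j^*\sL_\rho\to\CC$ on $\Mbar_{g,n}(\B,\beta)$, and twisted invariants
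\[
\Big\langle\prod_{j=1}^n\varphi_j\psi_j^{a_j}\Big\rangle^{\B,c_\rho}_{g,n,\beta}
=\int_{[\Mbar_{g,n}(\B,\beta)]^w}\theta_\rho\Big(\prod_{j=1}^n ev_j^*\varphi_j\,\psi_j^{a_j}\Big),
\qquad \varphi_j\in H^\bullet(I\B,\sL_\rho).
\]

\subsection{Results}
The two kinds of insertions are matched by the isomorphism
\[
I:H^\bullet(I\Y)\to\bigoplus_{\rho\in\widehat G}H^\bullet(I\B,\sL_\rho),\qquad \delta\mapsto (I(\delta)_\rho)_\rho,
\]
of \cite{tt14}. The definitions of $\sL_\rho$, $I$ and $\theta_\rho$ are recalled in Section \ref{sec:decomp}.

\begin{theorem}[{Tang-Tseng \cite[Theorem 1.1]{tt21}}]\label{thm:main}
For all $g\ge0$ and $n>0$, every curve class $\beta\in H_2(\B,\mathbb Q)=H_2(\Y,\mathbb Q)$, all integers $a_j\ge0$ and all $\delta_j\in H^\bullet(I\Y)$,
\[
\Big\langle\prod_{j=1}^n\delta_j\psi_j^{a_j}\Big\rangle^{\Y}_{g,n,\beta}
=\sum_{\rho\in\widehat G}\left(\frac{d_\rho}{|G|}\right)^{2-2g}
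\Big\langle\prod_{j=1}^n I(\delta_j)_\rho\,\psi_j^{a_j}\Big\rangle^{\B,c_\rho}_{g,n,\beta}.
\]
\end{theorem}

We add three comments on earlier work.
\begin{enumerate}
\item Cases known before \cite{tt21} include $BG$ \cite{jk}, trivial gerbes \cite{ajt-prod}, abelian gerbes over schemes \cite{ajt-banded}, and certain one-dimensional stacks \cite{johnson}.

\item The only earlier proof in full generality that we know is that of \cite{tt21}, surveyed in \cite{ts17}. It factors $\pi$ through $\B\times B(G/Z)$. The abelian step combines a virtual pushforward theorem, a cocycle computation of degrees over smooth curves, and an induction on the number of nodes. The other step uses a twisted product formula and the twisted Gromov-Witten theory of a classifying stack. None of these is needed here.

\item Several of our ideas have precedents. Chiodo \cite{chiodo} showed that prescribing sufficiently divisible stabilizers at the nodes makes the stack of $r$-th roots of a line bundle finite and \'etale over the stack of curves. We apply his device to stable maps. The comparison of twisted curves in Section \ref{sec:covering} is close to those in \cite{ajt-prod}, \cite{ajt-banded} and \cite[Appendix A]{tt21}. Trivializing the gerbe on a punctured surface and then using the Frobenius-Mednykh formula is an idea of \cite{tt21}; see also Turaev \cite{turaev} on counting sections over surfaces. The idempotents of Appendix \ref{app:count} are those used in \cite{jk}.
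\end{enumerate}

\subsection{Idea of proof}
The map $\Mbar_{g,n}(\Y,\beta)\to\Mbar_{g,n}(\B,\beta)$ changes the stabilizers of the domain curve, and so it ramifies along nodal curves. The cause is the requirement that stable maps be representable. We drop this requirement and give every node and marking the stabilizer $\mu_r$, for one sufficiently divisible $r$. The invariants do not change. The map of moduli stacks now leaves the curve alone, so it is proper and \'etale, and the virtual class pulls back.

It remains to sum over one fiber. Since $r$ kills all stabilizers of $\Y$, the gerbe cannot distinguish a point $B\mu_r$ of the curve from a circle. Replacing each node and marking by a circle turns any domain curve, smooth or nodal, into a surface of genus $g$ with $n$ boundary circles. The gerbe is trivial on this surface. The fiber is therefore a groupoid of $G$-bundles, and the sum is a product of idempotents in $\CC[G]$.

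\subsection{Plan of the paper}
Section \ref{sec:decomp} recalls the definitions, states the two steps above as Theorems \ref{thm:covering} and \ref{thm:fiber}, and deduces Theorem \ref{thm:main}. The two steps are proved in Sections \ref{sec:covering} and \ref{sec:fiber}. Appendix \ref{app:count} contains the computation in $\CC[G]$.

\subsection{Notations and conventions}
We follow the conventions of \cite{tt21}. Stacks are over $\CC$, the common coarse space of $\Y$ and $\B$ is projective, and cohomology has complex coefficients. Twisted curves are balanced and connected, of genus $g$ with $n$ markings, and each marked gerbe comes with a section. A \emph{special point} is a node or a marking, and its \emph{index} is the order of its stabilizer. Stability, the class $\beta$ and the classes $\psi_j$ all refer to the induced map of coarse spaces. We write $[\,\cdot\,]^{\vir}$ for the Behrend-Fantechi class. The weighted class is $[\,\cdot\,]^w=w\,[\,\cdot\,]^{\vir}$, where the locally constant function $w$ is the product of the indices of the markings.

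\section{Decomposition of the invariants}\label{sec:decomp}

\subsection{Structure of a banded gerbe}
Present $\B$ by a proper \'etale groupoid $\fQ\rightrightarrows M$, fine enough that $\Y$ is presented by an extension $M\times G\to\fH\to\fQ$. Using the trivialization of the band, we arrange that every arrow of $\fH$ acts on $G$ by an inner automorphism. Let $\fZ\subset\fH$ consist of the arrows that act trivially. Then $\fZ\to\fQ$ is surjective with kernel $M\times Z$. It presents the $Z$-gerbe $\cZ\to\B$ whose class is the class of $\Y$. In the cocycle notation of \cite{tt21}, $\fH=G\times_\tau\fQ$ and $\fZ=Z\times_\tau\fQ$.

The map $(h,\tilde q)\mapsto(h\tilde q,\tilde q)$ is an isomorphism of groupoids $G\times\fZ\to\fH\times_{\fQ}\fZ$. Hence
\begin{equation}\label{eq:trivial}
BG\times\cZ\simeq\Y\times_\B\cZ.
\end{equation}

The gerbe $c_\rho$ is induced from $\cZ$ by $\omega_\rho$. A point of $I\B$ is a loop $q\in\fQ$, that is, an arrow with equal source and target. The fiber of $\sL_\rho$ at $q$ is the line spanned by symbols $[\tilde q]$, one for each lift $\tilde q\in\fZ$ of $q$, subject to
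\[
[z\tilde q]=\omega_\rho(z)[\tilde q],\qquad z\in Z.
\]
The symbols are flat local sections, and arrows act on them by conjugation.

\subsection{The isomorphism $I$ and its inverse}
Represent $\delta\in H^\bullet(I\Y)$ by a conjugation-invariant form on the space of loops of $\fH$. This space covers the space of loops of $\fQ$, and the points over $q$ are the $h\tilde q$ with $h\in G$. The map $I$ is given by
\begin{equation}\label{eq:I}
I(\delta)_\rho(q)=\frac1{d_\rho}\sum_{h\in G}\chi_\rho(h)\,\delta(h\tilde q)\,[\tilde q],
\end{equation}
which is independent of $\tilde q$. This is \cite[(4.13)]{tt14} for a banded gerbe; compare \cite[Section 3.1]{tt21}. We use nothing about $I$ except this formula.

Let $I\pi:I\Y\to I\B$ be induced by $\pi$. Define $s_\rho:(I\pi)^*\sL_\rho\to\CC$ at the loop $h\tilde q$ by
\begin{equation}\label{eq:s}
s_\rho([\tilde q])=\frac{d_\rho}{|G|}\chi_\rho(h^{-1}).
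\end{equation}
Replacing $(h,\tilde q)$ by $(hz^{-1},z\tilde q)$ multiplies both sides by $\omega_\rho(z)$, so $s_\rho$ is well defined. It is locally constant and conjugation-invariant, so it is a map of local systems on $I\Y$.

\begin{lemma}\label{lem:inverse}
For every $\delta\in H^\bullet(I\Y)$ we have $\delta=\sum_{\rho\in\widehat G}s_\rho\big((I\pi)^*I(\delta)_\rho\big)$.
\end{lemma}

\begin{proof}
Since $\tilde q$ commutes with $G$, the function $h\mapsto\delta(h\tilde q)$ is a class function. By orthogonality of characters,
\[
\delta(h\tilde q)=\sum_\rho\chi_\rho(h^{-1})\,\frac1{|G|}\sum_{h'\in G}\chi_\rho(h')\,\delta(h'\tilde q).
\]
By \eqref{eq:I} and \eqref{eq:s}, this is the assertion.
\end{proof}

\subsection{The trivialization $\theta_\rho$}\label{subsec:theta}
Let $\C$ be a twisted curve over $\CC$. Choose disjoint charts $\U=[\Delta/\mu_m]$ around its special points. At a marking, $\Delta=\{|u|<1\}$, and we put $J=[0,1)$. At a node, $\Delta=\{uv=0,\ |u|<1,\ |v|<1\}$, and we put $J=(-1,1)$. The action is $\zeta\cdot(u,v)=(\zeta u,\zeta^{-1}v)$. The map
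\[
J\times S^1\to\Delta,\qquad (t,\xi)\mapsto
\begin{cases}(t\xi,\,0)&t\ge0,\\ (0,\,-t\xi^{-1})&t\le0,\end{cases}
\]
is equivariant when $\mu_m$ rotates $S^1$. It descends to a map from the annulus $A=J\times(S^1/\mu_m)$ to $\U$, which is an isomorphism away from $t=0$. Replacing each $\U$ by $A$ gives a map
\[
\nu:\Sigma\to\C
\]
from a compact connected oriented surface of genus $g$ with $n$ boundary circles. The circle $t=0$ maps to the special point and runs once through the generator $e^{2\pi i/m}$ of its stabilizer. So for any $f:\C\to\X$, the restriction of $f\nu$ to the $j$-th boundary circle, oriented counterclockwise about the marking, is the loop $ev_j(f)\in I\X$.

Because $n>0$, the surface $\Sigma$ is homotopy equivalent to a graph. Given $f:\C\to\B$, the gerbe $c_\rho$ therefore has a flat trivialization on $\Sigma$. On the $j$-th boundary circle this gives a unit vector in the holonomy line $\sL_\rho|_{ev_j(f)}$. The trivialization $\theta_\rho$ of \cite{pry} sends the tensor product of these $n$ vectors to $1$. The choice does not matter, since the boundary monodromies of a flat line bundle on $\Sigma$ have product $1$. (Cutting $\Sigma$ over the nodes gives the equivalent description in which one works on the normalization of $\C$ and contracts the two dual lines at each node.) This definition makes sense whether or not $f$ is representable.

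A lift $\sigma:\Sigma\to\cZ$ of $f\nu$ trivializes every $c_\rho$. If its boundary loops are $\tilde q_1,\dots,\tilde q_n\in\fZ$, then by definition
\begin{equation}\label{eq:theta}
\theta_\rho\big([\tilde q_1]\otimes\dots\otimes[\tilde q_n]\big)=1.
\end{equation}

\subsection{Two theorems}
Fix $g$, $n$ and $\beta$. Fix also $r\ge1$ such that $\gamma^r=1$ for every automorphism $\gamma$ of a point of $\Y$. The same then holds for $\B$. Call a twisted curve \emph{$r$-twisted} if all its special points have index $r$. For $\X=\Y$ or $\B$, let $\Mbar^r(\X)$ be the stack of morphisms $f:\C\to\X$, \emph{not necessarily representable}, such that $\C$ is $r$-twisted and the coarse map is stable of class $\beta$. We define $ev_j$, $\psi_j$ and $\theta_\rho$ on it as before. Composition with $\pi$ does not change the coarse map, so it gives a morphism
\[
p:\Mbar^r(\Y)\to\Mbar^r(\B),\qquad ev_j\circ p=I\pi\circ ev_j,\qquad p^*\psi_j=\psi_j.
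\]

\begin{theorem}\label{thm:covering}
The stacks $\Mbar^r(\X)$ are proper and Deligne-Mumford, and they have virtual classes with the following properties.
\begin{enumerate}
\item There is a morphism $\epsilon:\Mbar^r(\X)\to\Mbar_{g,n}(\X,\beta)$, compatible with $ev_j$, with $\psi_j$, and for $\X=\B$ with $\theta_\rho$, such that
\[
r^n\,\epsilon_*[\Mbar^r(\X)]^{\vir}=[\Mbar_{g,n}(\X,\beta)]^w.
\]
\item The morphism $p$ is proper and \'etale, and $[\Mbar^r(\Y)]^{\vir}=p^*[\Mbar^r(\B)]^{\vir}$.
\end{enumerate}
\end{theorem}

A proper \'etale morphism of Deligne-Mumford stacks is an \'etale gerbe followed by a finite \'etale cover. So, locally on $\Mbar^r(\B)$, the map $p$ is the projection from a product with a finite groupoid. Given a local system $\sL$ on $\Mbar^r(\B)$ and a map of local systems $s:p^*\sL\to\CC$, we can therefore define a map of local systems $p_!s:\sL\to\CC$ by
\[
(p_!s)_f=\sum_{\tilde f\in p^{-1}(f)}\frac{s_{\tilde f}}{|\Aut(\tilde f)|}.
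\]
Here isomorphism classes and automorphisms are taken in the groupoid $p^{-1}(f)$. For a cycle class $\alpha$ on $\Mbar^r(\B)$ and $\eta\in H^\bullet(\Mbar^r(\B),\sL)$, the projection formula for the covering $p$ reads
\begin{equation}\label{eq:projection}
\int_{p^*\alpha}s(p^*\eta)=\int_\alpha(p_!s)(\eta).
\end{equation}
For $\vec\rho=(\rho_1,\dots,\rho_n)\in\widehat G^n$, we apply this to $\sL=\bigotimes_j ev_j^*\sL_{\rho_j}$ and $s_{\vec\rho}=\bigotimes_j ev_j^*s_{\rho_j}$.

\begin{theorem}\label{thm:fiber}
If $\rho_1=\dots=\rho_n=\rho$, then $p_!s_{\vec\rho}=(d_\rho/|G|)^{2-2g}\,\theta_\rho$. Otherwise $p_!s_{\vec\rho}=0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
On $\Mbar^r(\B)$, put $\eta_{\vec\rho}=\prod_j ev_j^*I(\delta_j)_{\rho_j}\,\psi_j^{a_j}$. Lemma \ref{lem:inverse} gives $\prod_j ev_j^*\delta_j\,\psi_j^{a_j}=\sum_{\vec\rho}s_{\vec\rho}(p^*\eta_{\vec\rho})$ on $\Mbar^r(\Y)$. Using in turn Theorem \ref{thm:covering}, Eq.\ \eqref{eq:projection} and Theorem \ref{thm:fiber}, we get
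\begin{align*}
\Big\langle\prod_{j=1}^n\delta_j\psi_j^{a_j}\Big\rangle^{\Y}_{g,n,\beta}
&=\sum_{\vec\rho}r^n\int_{p^*[\Mbar^r(\B)]^{\vir}}s_{\vec\rho}(p^*\eta_{\vec\rho})
=\sum_{\vec\rho}r^n\int_{[\Mbar^r(\B)]^{\vir}}(p_!s_{\vec\rho})(\eta_{\vec\rho})\\
&=\sum_{\rho}\left(\frac{d_\rho}{|G|}\right)^{2-2g}r^n\int_{[\Mbar^r(\B)]^{\vir}}\theta_\rho(\eta_{(\rho,\dots,\rho)}).
\end{align*}
By Theorem \ref{thm:covering}(1) for $\B$, the last integral times $r^n$ is $\big\langle\prod_j I(\delta_j)_\rho\psi_j^{a_j}\big\rangle^{\B,c_\rho}_{g,n,\beta}$.\qed

\section{Proof of Theorem \ref{thm:covering}}\label{sec:covering}

\subsection{Twisted curves and virtual classes}
We use three foundational facts.

\smallskip\noindent\textbf{(A)} \emph{Twisted curves are roots of smoothing parameters} \cite[Sections 1 and 5]{ol}. The stack of twisted curves is algebraic and smooth of pure dimension. Let $C\to S$ be a prestable pointed curve. Work \'etale locally near a point of $S$, and let $t_e\in\cO_S$ be smoothing parameters for the nodes $e$ of the fiber there. Prescribe an index $m_e$ for each $e$ and an index for each marking. Apart from the sections of the marked gerbes, twisted curves with these indices and coarse curve $C$ are parametrized by the product over $S$ of the root stacks
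\[
S\big[\sqrt[m_e]{t_e}\,\big]=\big[\Spec\big(\cO_S[z_e]/(z_e^{m_e}-t_e)\big)\big/\mu_{m_e}\big].
\]
The universal curve has the chart $[\{uv=z_e\}/\mu_{m_e}]$ at $e$.

\smallskip\noindent\textbf{(B)} \emph{Relative coarse spaces} \cite[Section 9]{av}, \cite[Section 3]{aov}. A morphism $f:\C\to\X$ from a family of twisted curves factors through its relative coarse space as $\C\to\C'\to\X$, with $\C'\to\X$ representable. The factorization is unique up to unique isomorphism and commutes with base change. The stack $\C'$ is a twisted curve with the same coarse curve. It is obtained by replacing each chart $[\Delta/\mu_m]$ by $[(\Delta/\mu_k)/\mu_{m/k}]$, where $\mu_k$ is the kernel of $f$ on the stabilizer.

\smallskip\noindent\textbf{(C)} \emph{Pullback of virtual classes} \cite[Section 7]{bf}, \cite{kresch}. Let a Deligne-Mumford stack $T$ have a perfect obstruction theory relative to a smooth pure-dimensional algebraic stack $\fM$. Suppose that $T'\to T$ is \'etale, or is the base change of a flat morphism $\fM'\to\fM$ of smooth pure-dimensional stacks. Then the pulled-back obstruction theory on $T'$, relative to $\fM$ or $\fM'$ respectively, is perfect. Its virtual class is the flat pullback of that of $T$.

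\smallskip
For a moduli stack $T$ of maps, with universal curve $\pr:\C\to T$, universal map $f$, and stack of domain curves $\fM$, the obstruction theory \cite[Section 4.5]{agv2} is the morphism
\begin{equation}\label{eq:ob}
(R\pr_*f^*T_\X)^\vee\to L_{T/\fM}
\end{equation}
adjoint to the differential $f^*\Omega_\X\to\pr^*L_{T/\fM}$ of $f$.

\subsection{Enlarging the stabilizers}
Let $\fM^r$ be the stack of $r$-twisted curves, and let $\fM^{|r}$ be the stack of twisted curves whose indices all divide $r$. Both are open in the stack of twisted curves. Representability and the choice of $r$ imply that $\Mbar_{g,n}(\X,\beta)$ maps to $\fM^{|r}$.

Let $\fN$ be the stack of $r$-twisted curves with a \emph{labeling}: a locally constant function $k$ from the locus of special points to the divisors of $r$. This locus is finite over the base, so a labeling of one fiber extends to an \'etale neighborhood, uniquely after shrinking. Thus $\fN\to\fM^r$ is representable and \'etale. Replacing each chart $[\Delta/\mu_r]$ by $[(\Delta/\mu_k)/\mu_{r/k}]$ turns a labeled curve $\C$ into a twisted curve $\C'$, with a map $\phi:\C\to\C'$. This defines
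\[
\kappa:\fN\to\fM^{|r}.
\]

\begin{lemma}\label{lem:kappa}
The morphism $\kappa$ is proper, flat and of Deligne-Mumford type, and it has degree $w/r^n$.
\end{lemma}

\begin{proof}
Let $\C'\to S$ be a family in $\fM^{|r}$, and work \'etale locally on $S$. Let $m_e$ and $m_j$ be the indices of the nodes and markings, and let $uv=z_e$ be the equations of the charts at the nodes. A lift to $\fN$ must have the labels $k_e=r/m_e$ and $k_j=r/m_j$.

The quotient of $\{uv=y\}$ by $\mu_k$ is $\{u'v'=y^k\}$. So, by (A), giving an $r$-twisted curve $\C$ over $\C'$ amounts to refining each $m_e$-th root $z_e$ of $t_e$ to an $r$-th root, that is, to extracting a $k_e$-th root of $z_e$. We must also lift the section of the $j$-th marked gerbe of $\C'$ to that of $\C$. These lifts form a $\mu_{k_j}$-gerbe, which is locally trivial. Hence, locally on $S$,
\[
S\times_{\fM^{|r}}\fN\simeq\prod_e S\big[\sqrt[k_e]{z_e}\,\big]\times\prod_j B\mu_{k_j},
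\]
where the first product is over $S$. This is the quotient of a finite flat $S$-scheme of rank $\prod_ek_e$ by a group of order $\prod_ek_e\prod_jk_j$. Its degree is $\prod_j1/k_j=w/r^n$.
\end{proof}

\subsection{Proof of (1)}
Given $f\in\Mbar^r(\X)$, label each special point by the order of the kernel of $f$ on its stabilizer. This is locally constant in families, because the order of an automorphism is locally constant on $I\X$. By (B), $f=f'\circ\phi$ for a unique twisted stable map $f':\C'\to\X$. Conversely, a labeled curve $\C$ and a twisted stable map $f':\C'\to\X$ determine $f=f'\circ\phi$. Thus
\[
\Mbar^r(\X)=\Mbar_{g,n}(\X,\beta)\times_{\fM^{|r}}\fN.
\]
Let $\epsilon$ be the first projection. By Lemma \ref{lem:kappa}, $\Mbar^r(\X)$ is a proper Deligne-Mumford stack, and $\epsilon$ is proper and flat of degree $w/r^n$.

The map $\phi$ preserves the coarse curve and sends the generator of each stabilizer to the generator. It also identifies the surfaces $\Sigma$ of $\C$ and $\C'$. So $\epsilon$ is compatible with $\psi_j$, $ev_j$ and $\theta_\rho$.

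Taking invariants of a finite group is exact, so $R\phi_*\cO_\C=\cO_{\C'}$. Therefore $R\pr_*f^*T_\X=R\pr'_*f'^*T_\X$, where $\pr'$ is the projection of $\C'$. The differential of $f$ is $\phi^*$ of the differential of $f'$. It follows that the morphism \eqref{eq:ob} for $\Mbar^r(\X)$ over $\fN$ is the pullback of the one for $\Mbar_{g,n}(\X,\beta)$ over $\fM^{|r}$. Since $\fN\to\fM^r$ is \'etale, this is also the morphism \eqref{eq:ob} for $\Mbar^r(\X)$ over $\fM^r$, with the same intrinsic normal cone. Let $[\Mbar^r(\X)]^{\vir}$ be its virtual class. By (C),
\[
\epsilon_*[\Mbar^r(\X)]^{\vir}=\epsilon_*\epsilon^*[\Mbar_{g,n}(\X,\beta)]^{\vir}=\frac{w}{r^n}\,[\Mbar_{g,n}(\X,\beta)]^{\vir}.
\]

\subsection{Proof of (2)}
The morphism $p$ is proper because its source and target are proper. It is a morphism over $\fM^r$, and its fiber over a family $f:\C\to\B$ is the stack of lifts of $f$ to $\Y$. Since $\pi$ is \'etale, a lift extends uniquely across any nilpotent thickening of the base of the family. So $p$ is \'etale. The universal curve pulls back under $p$, and $T_\Y=\pi^*T_\B$, so the obstruction theory \eqref{eq:ob} over $\fM^r$ pulls back as well. Now (C) gives $[\Mbar^r(\Y)]^{\vir}=p^*[\Mbar^r(\B)]^{\vir}$.\qed

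\section{Proof of Theorem \ref{thm:fiber}}\label{sec:fiber}
Fix a point $f:\C\to\B$ of $\Mbar^r(\B)$, and let $\nu:\Sigma\to\C$ be as in Section \ref{subsec:theta}.

\subsection{Liftings over the curve and over the surface}

\begin{lemma}\label{lem:surface}
Composition with $\nu$ is an equivalence from $p^{-1}(f)$ to the groupoid of continuous lifts of $f\nu:\Sigma\to\B$ to $\Y$.
\end{lemma}

\begin{proof}
The objects of $p^{-1}(f)$ are the algebraic lifts of $f$. These are the same as continuous lifts. Indeed, on an \'etale cover of $\C$ over which $f^*\Y$ has a section, lifts are $G$-torsors, so the claim follows from the Riemann existence theorem and descent.

Continuous lifts glue along open covers, and $\nu$ is an isomorphism away from the special points. It therefore suffices to treat the map $A\to\U=[\Delta/\mu_r]$ for one chart. Let $b\in\B$ be the image of the special point, let $\tilde b\in\Y$ lie over $b$, and put
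\[
\Gamma=\Aut(\tilde b)\times_{\Aut(b)}\mu_r.
\]
This is an extension of $\mu_r$ by $G$. By the choice of $r$, every $\gamma\in\Gamma$ satisfies $\gamma^r=1$.

Since $\Delta$ contracts equivariantly to the origin, the gerbe $f^*\Y$ over $\U$ is $[\Delta/\Gamma]$. So lifts over $\U$ are splittings $\mu_r\to\Gamma$. Lifts over the annulus $A$ are homomorphisms $\pi_1(A)=\ZZ\to\Gamma$ that lift the surjection $\ZZ\to\mu_r$. In both groupoids, the isomorphisms are the elements of $G$ conjugating one homomorphism to the other. Every homomorphism $\ZZ\to\Gamma$ kills $r\ZZ$, so the two groupoids coincide.
\end{proof}

\subsection{The sum over a fiber}
Since $H^2(\Sigma,Z)=0$, the map $f\nu$ has a lift $\sigma:\Sigma\to\cZ$. Let $\tilde q_1,\dots,\tilde q_n$ be its boundary loops. Pulling back \eqref{eq:trivial} along $\sigma$ gives $\Y\times_\B\Sigma\simeq BG\times\Sigma$. By Lemma \ref{lem:surface}, $p^{-1}(f)$ is thus the groupoid of $G$-bundles on $\Sigma$. This is the quotient groupoid, under conjugation by $G$, of the set
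\[
R=\Big\{(x_1,y_1,\dots,x_g,y_g,h_1,\dots,h_n)\in G^{2g+n}\ \Big|\ \prod_{i=1}^g[x_i,y_i]\prod_{j=1}^nh_j=1\Big\},
\]
where $h_j$ is the monodromy around the $j$-th boundary circle. By the definition of \eqref{eq:trivial}, the corresponding lift $\tilde f$ has $ev_j(\tilde f)=h_j\tilde q_j$. A sum over this groupoid with weights $1/|\Aut(\tilde f)|$ is $1/|G|$ times the sum over $R$. So \eqref{eq:s} gives
\[
(p_!s_{\vec\rho})\big([\tilde q_1]\otimes\dots\otimes[\tilde q_n]\big)
=\frac1{|G|}\sum_{R}\ \prod_{j=1}^n\frac{d_{\rho_j}}{|G|}\chi_{\rho_j}(h_j^{-1}).
\]
By Lemma \ref{lem:count}, this is $(d_\rho/|G|)^{2-2g}$ if all $\rho_j$ equal $\rho$, and $0$ otherwise. In the first case, $\theta_\rho$ takes the value $1$ on the same vector, by \eqref{eq:theta}. This proves Theorem \ref{thm:fiber}.\qed

\appendix

\section{A counting formula}\label{app:count}
The next lemma is a form of the classical formula of Frobenius and Mednykh \cite{mednykh}. We include the standard proof.

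\begin{lemma}\label{lem:count}
With $R$ as above,
\[
\frac1{|G|}\sum_{R}\ \prod_{j=1}^n\frac{d_{\rho_j}}{|G|}\chi_{\rho_j}(h_j^{-1})=
\begin{cases}
(d_\rho/|G|)^{2-2g}&\text{if }\rho_1=\dots=\rho_n=\rho,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
In $\CC[G]$, put
\[
e_\rho=\frac{d_\rho}{|G|}\sum_{h\in G}\chi_\rho(h^{-1})\,h,\qquad K=\sum_{x,y\in G}xyx^{-1}y^{-1}.
\]
The left side is $1/|G|$ times the coefficient of the identity in $K^ge_{\rho_1}\cdots e_{\rho_n}$. The $e_\rho$ are orthogonal central idempotents, so this product is $K^ge_\rho$ if all $\rho_j$ equal $\rho$, and $0$ otherwise. By Schur's lemma, the central element $\sum_xxyx^{-1}$ acts in $\rho$ by the scalar $|G|\chi_\rho(y)/d_\rho$. Hence
\[
Ke_\rho=\frac{|G|}{d_\rho}\sum_{y\in G}\chi_\rho(y)\,y^{-1}e_\rho=\left(\frac{|G|}{d_\rho}\right)^2e_\rho.
\]
The coefficient of the identity in $e_\rho$ is $d_\rho^2/|G|$, and the formula follows.
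\end{proof}

\begin{thebibliography}{99}

\bibitem{agv1} D. Abramovich, T. Graber and A. Vistoli, \emph{Algebraic orbifold quantum products}, in: Orbifolds in mathematics and physics, Contemp. Math. 310 (2002), 1--24.

\bibitem{agv2} D. Abramovich, T. Graber and A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

\bibitem{aov} D. Abramovich, M. Olsson and A. Vistoli, \emph{Twisted stable maps to tame Artin stacks}, J. Algebraic Geom. 20 (2011), 399--477.

\bibitem{av} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem{ajt-prod} E. Andreini, Y. Jiang and H.-H. Tseng, \emph{Gromov-Witten theory of product stacks}, Comm. Anal. Geom. 24 (2016), 223--277.

\bibitem{ajt-banded} E. Andreini, Y. Jiang and H.-H. Tseng, \emph{Gromov-Witten theory of banded gerbes over schemes}, arXiv:1101.5996.

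\bibitem{bf} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem{chiodo} A. Chiodo, \emph{Stable twisted curves and their $r$-spin structures}, Ann. Inst. Fourier 58 (2008), 1635--1689.

\bibitem{hhpsa} S. Hellerman, A. Henriques, T. Pantev, E. Sharpe and M. Ando, \emph{Cluster decomposition, T-duality, and gerby CFTs}, Adv. Theor. Math. Phys. 11 (2007), 751--818.

\bibitem{jk} T. Jarvis and T. Kimura, \emph{Orbifold quantum cohomology of the classifying space of a finite group}, in: Orbifolds in mathematics and physics, Contemp. Math. 310 (2002), 123--134.

\bibitem{johnson} P. Johnson, \emph{Equivariant Gromov-Witten theory of one dimensional stacks}, arXiv:0903.1068.

\bibitem{kresch} A. Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem{mednykh} A. D. Mednykh, \emph{Determination of the number of nonequivalent coverings over a compact Riemann surface}, Soviet Math. Dokl. 19 (1978), 318--320.

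\bibitem{ol} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007), 476--494.

\bibitem{pry} J. Pan, Y. Ruan and X. Yin, \emph{Gerbes and twisted orbifold quantum cohomology}, Sci. China Ser. A 51 (2008), 995--1016.

\bibitem{tt14} X. Tang and H.-H. Tseng, \emph{Duality theorems for \'etale gerbes on orbifolds}, Adv. Math. 250 (2014), 496--569.

\bibitem{tt21} X. Tang and H.-H. Tseng, \emph{A quantum Leray-Hirsch theorem for banded gerbes}, J. Differential Geom. 119 (2021), 459--511. Numbering refers to arXiv:1602.03564.

\bibitem{ts10} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010), 1--81.

\bibitem{ts17} H.-H. Tseng, \emph{On the geometry of orbifold Gromov-Witten invariants}, arXiv:1703.08918.

\bibitem{turaev} V. Turaev, \emph{Sections of fiber bundles over surfaces}, arXiv:0904.2692.

\end{thebibliography}

\end{document}
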